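\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\1}{\mathbf 1}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Rc}{\mathcal R}
\newcommand{\br}[1]{\langle #1\rangle}

\title{The near-critical two-point function and the extended phase\\
for interacting self-avoiding walk in dimensions $d>4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the nearest-neighbour self-avoiding walk on $\Z^d$ with a reward for each contact between monomers, the standard lattice model of polymer collapse. In every dimension $d>4$, and for sufficiently weak attraction, we prove that the two-point function is at most a multiple of $|x|^{-(d-2)}\exp[-c(z_c-z)^{1/2}|x|]$. As an application, we prove that the model has an extended phase: its partition function grows purely exponentially, and the walk converges to Brownian motion. The same holds for every small finite-range pair potential. The main new ingredient is an inequality which shows that, on average, a walk is repelled by any set that excludes it and attracts it weakly.
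\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

The shape of a long polymer is decided by a competition between excluded volume and the attraction between monomers. The standard lattice model for this competition is the \emph{interacting self-avoiding walk}, in which a nearest-neighbour self-avoiding walk $\omega$ on $\Z^d$ has weight
\begin{equation}\label{isaw}
 \exp\big[\gamma\,\#\{(s,t): t-s\ge 2,\ |\omega(t)-\omega(s)|=1\}\big].
\end{equation}
It is predicted that there is a threshold $\gamma_\theta>0$ above which the walk collapses to a globule, and below which the attraction changes no critical exponent; see \cite{dG79} and \cite[Chapter~6]{Holl09}. The range $\gamma<\gamma_\theta$ is called the \emph{extended phase}.

For $d>4$ and $\gamma=0$, Hara and Slade proved that the walk converges to Brownian motion \cite{HS92a,HS92b}. In these dimensions the prediction is therefore that the walk remains diffusive for small $\gamma>0$. To our knowledge this has not been proved for \eqref{isaw} in any dimension. The obstacle is that attraction destroys the inequality on which the theory of self-avoiding walk rests: cutting a walk into pieces and forgetting their mutual interaction no longer increases its weight.

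We prove the prediction in all dimensions $d>4$. Theorem~\ref{thm:G} is an estimate on the two-point function which is uniform up to the critical point, and Theorem~\ref{thm:BM} applies it to walks of fixed length.

The method for Theorem~\ref{thm:G} comes from Slade's work on weakly self-avoiding walk \cite{Slad23}. There, the lace expansion is tilted by $e^{mx_1}$, and the tilted two-point function is compared with a random walk Green function whose parameters are chosen to cancel two moments of the error. In \cite{Slad23} the critical estimate is known in advance and the model has a small parameter. Here the critical estimate is part of what must be proved, and the self-avoidance is not small. We use the tilted comparison to close a bootstrap argument that perturbs around the strictly self-avoiding walk. What makes this possible is Proposition~\ref{prop:rep}, which restores the cutting inequality in an averaged form.

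\subsection{The model}

We write $|x|$ for the Euclidean norm, $\|x\|$ for the supremum norm, and $\br x=1\vee|x|$. A \emph{walk} of length $|\omega|=n$ is a sequence $(\omega(0),\ldots,\omega(n))$ in $\Z^d$ with $|\omega(i)-\omega(i-1)|=1$ for each $i$.

Let $R\ge1$ be an integer and let $\gamma>0$. A \emph{potential of range $R$ and strength $\gamma$} is a function $V:\Z^d\to[-\gamma,\gamma]$ which is invariant under permutations and sign changes of the coordinates, and which vanishes when $x=0$ or $\|x\|>R$. Given $V$, let
\begin{equation}
 U(x)=\1_{x\ne0}\,e^{V(x)}-1,\qquad U_{st}=U(\omega(t)-\omega(s)),\qquad
 \Kc(\omega)=\prod_{0\le s<t\le|\omega|}(1+U_{st}).
\end{equation}
Thus $\Kc(\omega)=0$ unless $\omega$ is self-avoiding. Let $Z_n(x)$ be the sum of $\Kc(\omega)$ over $n$-step walks from $0$ to $x$, and let $Z_n=\sum_xZ_n(x)$. The \emph{polymer measure} $P_n$, with expectation $E_n$, gives probability $\Kc(\omega)/Z_n$ to each $n$-step walk from $0$. The \emph{two-point function} and \emph{susceptibility} are
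\begin{equation}
 G_z(x)=\sum_{n\ge0}Z_n(x)z^n,\qquad \chi(z)=\sum_{n\ge0}Z_nz^n,
\end{equation}
and $z_c$ is the radius of convergence of $\chi$.

The model \eqref{isaw} is the case $V(x)=\gamma\1_{|x|=1}$. The consecutive pairs, which are omitted in \eqref{isaw}, contribute a factor $e^{\gamma n}$. This rescales $z$ and has no effect on $P_n$.

When $V=0$ we write $z_*$ for $z_c$ and $G_*$ for $G_{z_*}$; note that $z_*\ge\frac1{2d}$. Throughout, we set
\begin{equation}
 \kappa=(2R+1)^d,\qquad \theta=e^{2\gamma\kappa},
\end{equation}
and we assume that $\gamma$ is small enough that $\theta\le2$. A site interacts with at most $\kappa$ others, so for self-avoiding $\omega$,
\begin{equation}\label{crude}
 e^{-\gamma\kappa|\omega|}\le\Kc(\omega)\le e^{\gamma\kappa|\omega|},
 \qquad\text{and hence}\qquad
 z_*e^{-\gamma\kappa}\le z_c\le z_*e^{\gamma\kappa}.
\end{equation}

\subsection{Main results}

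We write $f\sim g$ when $f/g\to1$. The constants in the following two theorems may depend on $V$.

\begin{theorem}\label{thm:G}
Let $d>4$ and $R\ge1$. There is a $\gamma_0>0$ such that, for every potential of range $R$ and strength $\gamma_0$, there are constants $c_0,c_1,a>0$ for which
\begin{gather}
 G_z(x)\le\frac{c_0}{\br x^{d-2}}\,e^{-c_1(z_c-z)^{1/2}|x|}
 \qquad(x\in\Z^d,\ 0<z\le z_c),\label{near}\\
 G_{z_c}(x)\sim\frac{a}{|x|^{d-2}}\qquad(|x|\to\infty).\label{crit}
\end{gather}
\end{theorem}

For non-integer $t$, define $\omega(t)$ by linear interpolation.

\begin{theorem}\label{thm:BM}
Let $d>4$ and $R\ge1$. There is a $\gamma_0>0$ such that, for every potential of range $R$ and strength $\gamma_0$, there are constants $A,D>0$ for which
\begin{equation}\label{fixed}
 Z_n\sim Az_c^{-n},\qquad E_n|\omega(n)|^2\sim Dn\qquad(n\to\infty).
\end{equation}
Moreover, under $P_n$ the process $\big((Dn/d)^{-1/2}\omega(nt)\big)_{0\le t\le1}$ converges weakly in $C([0,1],\R^d)$ to standard Brownian motion.
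\end{theorem}

The proofs proceed in four steps.
\begin{enumerate}
\item If $G_z$ is bounded and $\gamma$ is small, then a walk can be cut into pieces at the cost of a factor $\theta$ per piece (Section~\ref{sec:rep}).
\item Under an assumed bound on the tilted two-point function, the lace expansion converges, and its kernel is close to the critical kernel for $V=0$ (Section~\ref{sec:lace}).
\item The method of \cite{Slad23} then improves the assumed bound, so that it holds up to $z_c$. This gives Theorem~\ref{thm:G} (Section~\ref{sec:G}).
\item A renewal argument gives \eqref{fixed} and the finite-dimensional distributions, and \eqref{near} gives tightness (Section~\ref{sec:BM}).
\end{enumerate}

Our results concern weak attraction only. The value of $\gamma_0$ is not explicit, and we prove nothing about the location of $\gamma_\theta$, the collapsed phase, or dimensions $d\le4$.

\subsection{Previous results}

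The closest earlier results for self-attracting walks are the following. In each case the model differs from \eqref{isaw}.
\begin{enumerate}
\item Ueltschi \cite{Uelt02} proved diffusive behaviour for $d>4$ and weak attraction, for certain regular step distributions of unbounded range. The regularity excludes nearest-neighbour steps.
\item Hammond and Helmuth \cite{HH19} treated bounded steps, with an attraction that rewards adjacent parallel edges rather than adjacent sites. For $d>4$ and sufficiently spread-out steps, they obtained the decay of the critical two-point function.
\item For \emph{weakly} self-avoiding walk with contact attraction, van der Hofstad and Klenke \cite{HK01} proved localisation when the attraction exceeds the repulsion. Bauerschmidt, Slade and Wallace \cite{BSW17} obtained the critical behaviour for $d=4$ when the repulsion is small and the attraction is much smaller.
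\end{enumerate}
The idea of paying for attraction with the entropy of walks that do intersect is due to \cite{Uelt02,HH19}. In \cite{HH19} the form of the attraction is what permits a flip across a plaquette. For a contact between sites there need be no room for such a move. We instead erase the entire part of the walk between its first and last visits to a box, and we control the erased part self-consistently. The resulting comparison of two derivatives is in the spirit of \cite{AG91}.

For $V=0$, the bound \eqref{near} was proved by Liu \cite{Liu23}, who extended \cite{Slad23} to strictly self-avoiding walk. The facts about $V=0$ that we use are collected in the next theorem. For summable $f$ we write $\hat f(k)=\sum_xf(x)e^{ik\cdot x}$, with $k\in\T^d=[-\pi,\pi]^d$.

\begin{theorem}[\cite{HS92a,HS92b,Hara08}]\label{thm:pure}
Let $d>4$ and $V=0$.
\begin{enumerate}
\item[(a)] The quantity $B_*=\sum_{x\ne0}G_*(x)^2$ obeys $B_*(1+B_*)<1$.
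\item[(b)] There is a $C$ such that $0\le\hat G_z(k)\le C|k|^{-2}$ for all $k\ne0$ and all $z<z_*$ sufficiently close to $z_*$.
\item[(c)] There is an $A_*\in(0,\infty)$ such that $Z_nz_*^n\to A_*$.
\item[(d)] There is a $K_*\ge1$ such that $G_*(x)\le K_*\br x^{-(d-2)}$ for all $x$.
\end{enumerate}
\end{theorem}

Parts (a)--(c) are due to Hara and Slade, whose computer-assisted estimates give $B_*\le0.493$. Part (d) is due to Hara. We need no other numerical input.

\section{Repulsion on average}\label{sec:rep}

\subsection{The cutting inequality}

We identify a self-avoiding walk with its set of sites, and we write $\omega^\circ$ for this set with the two endpoints removed. Let $w_z(\omega)=z^{|\omega|}\Kc(\omega)$. The interaction between finite sets $S,A\subset\Z^d$ is
\[
 I(S,A)=\prod_{u\in S}\prod_{a\in A}(1+U(u-a)).
\]

\begin{prop}\label{prop:rep}
Let $d\ge2$, $R\ge1$ and $K\ge1$. There is a $\gamma_1=\gamma_1(d,R,K)>0$ such that the following holds. If $\gamma\le\gamma_1$, $z\ge\frac1{8d}$ and $\sup_xG_z(x)\le K$, then for every finite set $A$ and all $x,y\notin A$,
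\begin{equation}\label{rep}
 \sum_{\omega:x\to y}w_z(\omega)\,I(\omega^\circ,A)\le G_z(y-x).
\end{equation}
\end{prop}

In applications, $A$ is part of the past of a walk that has just arrived at $x\notin A$. The endpoint $y$ may then interact with some of $A$, and it may belong to $A$. Each of these two effects contributes a factor at most $e^{\gamma\kappa}$. Thus \eqref{rep}, applied to $A\setminus\{y\}$, gives the \emph{cutting inequality}
\begin{equation}\label{cut}
 \sum_{\omega:x\to y}w_z(\omega)\,I(\omega^\circ,A)\max_{A'\subset A}I(\{y\},A')\le\theta\,G_z(y-x).
\end{equation}
The right-hand side does not depend on $A$. A walk cut into several pieces, with the positions of the cuts fixed, can therefore be summed one piece at a time, from the last to the first.

For $m\ge0$ we define the \emph{tilt} $f^{(m)}(x)=f(x)e^{mx_1}$. We write $Z_n^{(m)}=\sum_xZ_n^{(m)}(x)$ and $\chi^{(m)}(z)=\sum_xG_z^{(m)}(x)$.

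\begin{cor}\label{cor:cut}
Under the hypotheses of Proposition~\ref{prop:rep}:
\begin{enumerate}
\item[(i)] $\sum_nnZ_n(x)z^n\le\theta\|G_z\|_2^2$ for every $x$.
\item[(ii)] If $\chi^{(m)}(z)<\infty$, then $Z_n^{(m)}z^n$ decays exponentially in $n$.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), we cut the walk at one of its $n$ positive times. By \eqref{cut}, the sum is at most $\theta(G_z*G_z)(x)\le\theta\|G_z\|_2^2$.

For (ii), let $T_n=\sum_{i\ge n}Z_i^{(m)}z^i$. A cut at time $n$ gives
\[
 T_n\le\theta\chi^{(m)}(z)\,Z_n^{(m)}z^n=\theta\chi^{(m)}(z)\,(T_n-T_{n+1}).
\]
Hence $T_{n+1}\le[1-1/(\theta\chi^{(m)}(z))]T_n$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rep}}

We work in a finite box $\Lambda$ with at least two sites in each direction, and we replace $A$ by a soft obstacle $h:\Lambda\to[0,1]$. Let $N(a,S)$ be the number of $u\in S$ with $\|u-a\|\le R$. For a self-avoiding walk $\omega$ in $\Lambda$, define
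\begin{equation}\label{soft}
 w_{z,h}(\omega)=w_z(\omega)\prod_{a\in\omega^\circ}2^{-h(a)}
 \prod_{a\in\Lambda\setminus\omega}e^{\gamma h(a)N(a,\omega^\circ)}.
\end{equation}
Let $G_{z,h}(x,y)$ be the sum of $w_{z,h}(\omega)$ over such walks from $x$ to $y$, and let
\[
 M(z)=\max\{G_{z,h}(x,y):x,y\in\Lambda,\ h\in[0,1]^\Lambda\}.
\]
The function $M$ is finite and continuous. The next lemma compares the walks that pass near a site with those that pass through it.

\begin{lemma}\label{lem:surgery}
There is a $C_1=C_1(d,R)$ such that, for $z\ge\frac1{8d}$, for every $h$, and for all $x,y\in\Lambda$ and $a\in\Lambda\setminus\{x,y\}$,
\begin{equation}\label{surgery}
 \sum_{\omega:x\to y,\ a\notin\omega}N(a,\omega^\circ)\,w_{z,h}(\omega)
 \le C_1M(z)\sum_{\omega:x\to y,\ a\in\omega^\circ}w_{z,h}(\omega).
\end{equation}
\end{lemma}

We first deduce the proposition from the lemma.

\begin{proof}[Proof of Proposition~\ref{prop:rep}]
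Choose $\gamma_1$ so that $\theta\le2$ and $3KC_1\gamma_1\le\log2$. Let $z'\in[\frac1{8d},z]$. If $a\in\{x,y\}$, then $G_{z',h}(x,y)$ does not depend on $h(a)$. Otherwise, by \eqref{surgery},
\[
 \frac{\partial G_{z',h}(x,y)}{\partial h(a)}
 \le\big(\gamma C_1M(z')-\log2\big)\sum_{\omega:x\to y,\ a\in\omega^\circ}w_{z',h}(\omega).
\]
If $M(z')\le3K$, then all these derivatives are nonpositive, and so
\begin{equation}\label{mono}
 G_{z',h}(x,y)\le G_{z',0}(x,y)\le G_z(y-x)\le K .
\end{equation}
Thus $M$ takes no value in $(K,3K]$ on the interval $[\frac1{8d},z]$. Since $w_{z',h}(\omega)\le(\theta z')^{|\omega|}$, we have $M(\frac1{8d})\le\sum_n2^{-n}=2\le3K$. By continuity $M(z)\le K$, so \eqref{mono} holds at $z'=z$.

Finally, take $\Lambda\supset A\cup\{x,y\}$ and $h=\1_A$. Then $w_z(\omega)I(\omega^\circ,A)\le w_{z,h}(\omega)$ for every $\omega$ in $\Lambda$ from $x$ to $y$. The limit $\Lambda\uparrow\Z^d$ gives \eqref{rep}.
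\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:surgery}]
Let $B=\{u\in\Lambda:\|u-a\|\le R+1\}$. This is a box with at least two sites in each direction, so it is a $2$-connected graph. For each pair of distinct $u,v\in B\setminus\{a\}$, we can therefore fix a self-avoiding walk $\rho_{uv}$ in $B$ that goes from $u$ to $v$ through $a$.

Suppose that $a\notin\omega$ and $N(a,\omega^\circ)\ge1$. Then $\omega$ visits $B$ at least three times, so its first and last sites $u,v$ in $B$ are distinct. Write $\omega$ as the concatenation of $\omega_1:x\to u$, $\eta:u\to v$ and $\omega_2:v\to y$. Let $\omega'$ be obtained by replacing $\eta$ with $\rho_{uv}$. Then $\omega'$ is self-avoiding and $a\in(\omega')^\circ$. The first and last sites of $\omega'$ in $B$ are again $u$ and $v$. Hence $\omega'$ determines $\omega_1$ and $\omega_2$, and the pair $(\omega',\eta)$ determines $\omega$.

To compare weights, let $S=\omega_1\cup\omega_2$ and $S^\circ=S\setminus\{x,y\}$, and define
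\[
 w^\flat=z^{|\omega_1|+|\omega_2|}\prod_{\{b,b'\}\subset S}e^{V(b-b')}
 \prod_{b\in S^\circ}2^{-h(b)}\prod_{b\in\Lambda\setminus S}e^{\gamma h(b)N(b,S^\circ)}.
\]
We claim that, with $h'=h\vee\1_S$ and with some $c=c(d,R)>0$,
\begin{equation}\label{two}
 w_{z,h}(\omega)\le e^\gamma\,w^\flat\,w_{z,h'}(\eta),\qquad w_{z,h}(\omega')\ge c\,w^\flat .
\end{equation}

For the first inequality, we use the disjoint union $\omega^\circ=S^\circ\cup\eta^\circ$. The factors of $w_{z,h}(\omega)$ fall into the following groups.
\begin{itemize}
\item The steps of $\omega_1$ and $\omega_2$, the pairs within $S$, the penalties on $S^\circ$, and the rewards $e^{\gamma h(b)N(b,S^\circ)}$ for $b\notin\omega$ have product at most $w^\flat$.
\item The steps of $\eta$, and the pairs within $\eta$ other than $\{u,v\}$, have product at most $e^\gamma w_z(\eta)$.
\item The penalties on $\eta^\circ$ are the same for $h$ and $h'$, because $\eta^\circ\cap S=\varnothing$.
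\item The pairs between $\eta^\circ$ and a site $b\in S\setminus\{u,v\}$ contribute at most $e^{\gamma N(b,\eta^\circ)}$, and here $h'(b)=1$. The remaining rewards are $e^{\gamma h(b)N(b,\eta^\circ)}$ for $b\notin\omega$, and here $h'(b)=h(b)$. Together these are at most the last product in \eqref{soft} for $w_{z,h'}(\eta)$.
\end{itemize}

For the second inequality, we add the sites of $\rho_{uv}^\circ$ to $S$. Each step contributes $z\ge\frac1{8d}$. Each new site incurs a penalty at least $\frac12$, has pair interactions at least $e^{-\gamma\kappa}$, and removes a reward at most $e^{\gamma\kappa}$. Since $|\rho_{uv}|\le(2R+3)^d$, this proves \eqref{two}.

The obstacle $h'$ is determined by $\omega'$, so for fixed $\omega'$ the sum of $w_{z,h'}(\eta)$ over $\eta$ is at most $M(z)$. Since $N(a,\omega^\circ)\le\kappa$, we obtain \eqref{surgery} with $C_1=e\kappa/c$.
\end{proof}

\section{Lace expansion}\label{sec:lace}

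From now on $d>4$, and $R$ is fixed.

\subsection{The expansion}

We recall the expansion of Brydges and Spencer \cite{BS85}, following \cite[Chapter~3]{Slad06}. It is purely algebraic, so the sign of $U$ plays no role in it.

A \emph{graph} on $[0,n]$ is a set of pairs $st$ of integers with $0\le s<t\le n$. It is \emph{connected} if the real intervals $(s,t)$ cover $(0,n)$. For a walk of length $n\ge1$, let
\[
 \Jc(\omega)=\1_{n=1}+\sum_{\Gamma\text{ connected}}\ \prod_{st\in\Gamma}U_{st}.
\]
We expand the product $\Kc(\omega)$ as a sum over graphs, and we split each graph at the integers that lie in none of its intervals. This gives, for any integer $0\le l<n$,
\begin{equation}\label{KJK}
 \Kc(\omega)=\sum_{0\le a\le l<b\le n}\Kc(\omega[0,a])\,\Jc(\omega[a,b])\,\Kc(\omega[b,n]).
\end{equation}
Let $J_n(x)$ be the sum of $\Jc(\omega)$ over $n$-step walks from $0$ to $x$, and let $J_n=\sum_xJ_n(x)$. With $l=0$, \eqref{KJK} gives $Z_n(x)=\sum_{i=1}^n(J_i*Z_{n-i})(x)$ for $n\ge1$. Therefore, when the series converge absolutely,
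\begin{equation}\label{FG}
 F_z*G_z=\delta,\qquad\text{where}\quad F_z(x)=\delta(x)-\sum_{n\ge1}J_n(x)z^n
\end{equation}
and $\delta$ is the Kronecker delta.

A \emph{lace} with $N$ edges is the graph $\{0n\}$ if $N=1$. If $N\ge2$, it is a graph $\{s_1t_1,\ldots,s_Nt_N\}$ with
\[
 0=s_1<s_2<t_1\le s_3<t_2\le\cdots\le s_N<t_{N-1}<t_N=n .
\]
A connected graph $\Gamma$ determines a lace by the rules $t_1=\max\{t:0t\in\Gamma\}$, $t_{i+1}=\max\{t:st\in\Gamma\text{ for some }s<t_i\}$ and $s_i=\min\{s:st_i\in\Gamma\}$. An edge $st$ can be added to a lace $L$ without changing the outcome of these rules exactly when $r(t)\le s<t$, where (with $t_0=0$)
\[
 r(t)=\begin{cases}0&(t<t_1)\\ s_i+1&(t=t_i)\\ 1\vee t_{i-1}&(t_i<t<t_{i+1},\ i\ge1).\end{cases}
\]
Resummation of the graphs with a given lace yields
\begin{equation}\label{laces}
 \Jc(\omega)=\1_{n=1}+\sum_L\ \prod_{st\in L}U_{st}\ \prod_{t=1}^n\ \prod_{s=r(t)}^{t-1}(1+U_{st}).
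\end{equation}
We define $\bar J_n(x)$ like $J_n(x)$, but with $|U_{st}|$ in place of $U_{st}$ for $st\in L$ in \eqref{laces}. It bounds the sum of $|\Jc(\omega)|$ over $n$-step walks from $0$ to $x$.

\subsection{Diagrammatic estimate}

By Theorem~\ref{thm:pure}(a), we can fix $B_0,B_1$ with
\[
 B_*<B_0<B_1,\qquad B_1(1+B_1)<1 .
\]
For $K\ge1$, $z\ge\frac1{4d}$ and $m\in[0,1]$, let $\mathrm H_K(z,m)$ denote the hypothesis
\begin{equation}\label{hyp}
 \sup_x\br x^{d-2}G_z^{(m)}(x)\le K,\qquad\|G_z^{(m)}\|_2^2\le1+B_1 .
\end{equation}
By symmetry, $\mathrm H_K(z,m)$ implies $\mathrm H_K(z,m')$ for $0\le m'\le m$, and it also implies
\begin{equation}\label{hypexp}
 G_z(x)\le K\br x^{-(d-2)}e^{-m\|x\|}.
\end{equation}

\begin{prop}\label{prop:diag}
For each $K\ge1$ there are $\gamma_2,C_2>0$, depending on $d,R,K$, such that if $\gamma\le\gamma_2$ and $\mathrm H_K(z,m)$ holds, then
\begin{equation}\label{diag}
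 \sum_{n\ge1}\sum_x\Big(\br x^{d-7/4}e^{mx_1}+n^{1+1/(4d)}\Big)\bar J_n(x)z^n\le C_2 .
\end{equation}
\end{prop}

\begin{proof}
We take $\gamma_2\le\gamma_1$, so that \eqref{cut} is available. Constants may depend on $d,R,K$. Write $G=G_z$ and $H=G-\delta$. By \eqref{hyp}, and since $d\ge5$,
\begin{equation}\label{norms}
 \|H\|_2^2\le B_1,\qquad\|G\|_2^2\le\|G^{(m)}\|_2^2\le1+B_1,\qquad\|\br\cdot^{1/4}G\|_2\le C .
\end{equation}
The terms with $n=1$ are bounded, since $z\le e^\gamma\sup_xG(x)$. We consider laces with $N\ge2$ edges, and we return to $N=1$ at the end.

\smallskip\noindent\emph{Reduction to a diagram.}
The function $r$ is nondecreasing. Hence, for a nonzero term in \eqref{laces}, each $\omega[r(t),t]$ is self-avoiding. We cut $\omega$ at all the times $s_i$ and $t_i$. On a nontrivial piece $[a,b]$, the function $r$ has a constant value $r_0$ at the interior times, and $r_0\le r(b)\le a$. The factors of \eqref{laces} with $a<t\le b$ and $r(t)\le s<t$ therefore consist of:
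\begin{itemize}
\item the weight $\Kc(\omega[a,b])$;
\item the interaction of the interior of the piece with $A=\{\omega(s):r_0\le s<a\}$, a set of distinct sites determined by the earlier pieces;
\item the interaction of $\omega(b)$ with a subset of $A$.
\end{itemize}
So \eqref{cut} applies. With the positions of the cuts fixed, each piece is bounded by $\theta G$, or by $\theta H$ if it must have positive length. The same is true if we make one additional cut.

Let $y_i=\omega(s_i)$ and $e_i=\omega(t_i)-y_i$, so that $y_1=0$. The lace edges contribute $\prod_i|U(e_i)|$, and
\begin{equation}\label{vertex}
 \sum_e|U(e)|e^{m\|e\|}\le1+2\gamma\kappa e^R .
\end{equation}
For fixed $e_1,\ldots,e_N$, each piece is a function of a difference $y_i-y_j$, and we regard it as a line joining $i$ to $j$. There are two families of lines:
\begin{itemize}
\item $p_i=[s_{i+1},t_i]$ joins $i$ to $i+1$, for $1\le i\le N-1$. These lines are bounded by $\theta H$.
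\item $q_0=[s_1,s_2]$ joins $1$ to $2$; $q_i=[t_i,s_{i+2}]$ joins $i$ to $i+2$, for $1\le i\le N-2$; and $q_{N-1}=[t_{N-1},t_N]$ joins $N-1$ to $N$. These lines are bounded by $\theta G$.
\end{itemize}
The $p$-lines form a path through $\{1,\ldots,N\}$, and the $q$-lines form a cycle through it. After removal of any one line, the rest split into two spanning trees. This is clear when a $q$-line is removed. When $p_i$ is removed, we move $q_i$ from the cycle to the path.

By the Cauchy--Schwarz inequality applied to the two trees, the sum over $y_2,\ldots,y_N$ is at most the $\ell^\infty$ norm of any chosen line times the product of the $\ell^2$ norms of the others. Let
\[
 \varrho=\theta^2(1+2\gamma\kappa e^R)\sqrt{B_1(1+B_1)} .
\]
We choose $\gamma_2$ so that $\varrho$ is bounded away from $1$ from below, uniformly in $\gamma\le\gamma_2$.

\smallskip\noindent\emph{The spatial moment.}
Let $\Delta(q)$ denote the displacement of a piece $q$, and set $e_0=0$. The endpoint of $\omega$ is
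\[
 x=\sum_{0\le i\le N-1,\ i\equiv N-1\ (\mathrm{mod}\ 2)}\big(e_i+\Delta(q_i)\big).
\]
So $e^{mx_1}$ tilts some of the $q$-lines and some of the vertices. Also, since each family of lines connects $1$ to $N$,
\[
 \br x^{d-7/4}\le CN^d\sum_{i,j}\br{\Delta(q_i)}^{d-2}\br{\Delta(p_j)}^{1/4}.
\]
In the $(i,j)$ term we take the $\ell^\infty$ norm on $q_i$. This norm is at most $\theta K$, whether or not the line is tilted. By \eqref{norms}--\eqref{vertex}, the laces with $N$ edges contribute at most $CN^{d+2}\varrho^N$.

\smallskip\noindent\emph{The temporal moment.}
There are fewer than $2N$ pieces and each is self-avoiding, so $\omega$ visits each site at most $2N$ times. It follows that
\[
 n^{1+1/(4d)}\le CN\sum_{t=1}^n\br{\omega(t)}^{1/4}.
\]
We make an additional cut at $t$. Then $\br{\omega(t)}^{1/4}$ is at most the sum of $\br\Delta^{1/4}$ over the at most $2N$ pieces. After summation over $\omega(t)$, the line that has been cut becomes a convolution of two factors, each equal to $\theta G$ or $\theta\br\cdot^{1/4}G$. By \eqref{norms} this convolution is bounded, and we take the $\ell^\infty$ norm on it. At most one of the other lines carries the weight $\br\cdot^{1/4}$. The laces with $N$ edges therefore contribute at most $CN^3\varrho^N$.

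\smallskip
Both bounds are summable in $N$. For $N=1$ and $n\ge2$, we have $\|x\|\le R$. We cut at time $1$ and sum over the first step. The remaining piece is bounded by $\theta K$ for the spatial moment, and by the convolutions above for the temporal moment.
\end{proof}

\subsection{Comparison with the critical self-avoiding walk}

When $V=0$, the hypothesis $\mathrm H_{K_*}(z_*,0)$ holds by Theorem~\ref{thm:pure}. We write $J_n^*$ and $F_*$ for $J_n$ and $F_{z_*}$ in this case. Proposition~\ref{prop:diag}, together with the limit $z\uparrow z_*$ in \eqref{FG} and Theorem~\ref{thm:pure}(b,c), gives
\begin{equation}\label{Fstar}
 C_*:=\sum_x\br x^{d-2}|F_*(x)|<\infty,\qquad\hat F_*(0)=0,\qquad\hat F_*(k)\ge c_*|k|^2,
\end{equation}
with $C_*$ and $c_*>0$ depending only on $d$. In particular, $\sigma_*=-\sum_x|x|^2F_*(x)$ is positive.

In the next lemma, $o(1)$ denotes a quantity that tends to zero as $\gamma+|z-z_*|+m\to0$ with $d,R,K$ fixed, uniformly in $V$.

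\begin{lemma}\label{lem:close}
If $\mathrm H_K(z,m)$ holds, then
\begin{align}
 \sum_x\br x^{d-2}\,|F_z^{(m)}(x)-F_*(x)|&=o(1),\label{closeF}\\
 \sum_nn\,|J_nz^n-J_n^*z_*^n|&=o(1),\label{closeJ}\\
 \|G_z^{(m)}\|_2^2&=1+B_*+o(1).\label{closeG}
\end{align}
\end{lemma}

\begin{proof}
For fixed $T$ there are finitely many walks of length at most $T$, and their contributions converge to those for $V=0$, $z=z_*$ and $m=0$. It remains to control the longer walks uniformly.

For \eqref{closeF}, we separate $|x|>\ell$ from $|x|\le\ell$. By \eqref{diag},
\[
 \sum_{n>T}\sum_x\br x^{d-2}e^{mx_1}\bar J_n(x)z^n\le C_2\big(\ell^{-1/4}+\ell^{d-2}e^\ell T^{-1}\big)\qquad(\ell\ge1).
\]
This is small if first $\ell$ and then $T$ are large. For \eqref{closeJ}, the terms with $n>T$ are $O(T^{-1/(4d)})$, again by \eqref{diag}.

For \eqref{closeG}, Corollary~\ref{cor:cut}(i) shows that the walks of length greater than $T$ contribute $O(1/T)$ to $G_z(x)$. Hence $G_z^{(m)}(x)\to G_*(x)$ for each $x$. The bound $K\br x^{-(d-2)}$ is square summable, so dominated convergence applies.
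\end{proof}

\section{Proof of Theorem~\ref{thm:G}}\label{sec:G}

\subsection{The bootstrap}

Let $z_1=z_*/\theta$. By \eqref{crude}, $\frac1{4d}\le z_1<z_c$ and $G_{z_1}\le G_*$. Also, $\chi(z_1)$ is at least the $V=0$ susceptibility at $z_*e^{-3\gamma\kappa}$, which diverges as $\gamma\to0$. For $\varepsilon\in(0,1]$, we define the connected set
\[
 \Rc=\big\{(z,m):z_1\le z<z_c,\ 0\le m\le\varepsilon\chi(z)^{-1/2}\big\}.
\]
As $\gamma\to0$, we have $|z-z_*|+m\to0$ uniformly on $\Rc$. Lemma~\ref{lem:close} therefore applies at every point of $\Rc$ at which $\mathrm H_K$ holds.

\begin{prop}\label{prop:key}
There are $\varepsilon\in(0,1]$ and $K_0\ge K_*$, depending only on $d$, such that the following holds when $K=2K_0$ and $\gamma$ is sufficiently small. If $(z,m)\in\Rc$ and $\mathrm H_K(z,m)$ holds, then
\begin{equation}\label{improved}
 \chi^{(m)}(z)<\infty,\qquad\sup_x\br x^{d-2}G_z^{(m)}(x)\le K_0,\qquad\|G_z^{(m)}\|_2^2\le1+B_0 .
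\end{equation}
\end{prop}

We postpone the proof to Section~\ref{sec:key}, and first derive the near-critical bound from it.

\begin{proof}[Proof of \eqref{near}]
Let $\mathcal H$ be the set of points of $\Rc$ at which $\mathrm H_K$ holds. It contains $(z_1,0)$, and it is closed in $\Rc$ by Fatou's lemma.

It is also open in $\Rc$. Indeed, if $(z,m)\in\mathcal H$, then $Z_n^{(m)}z^n$ decays exponentially, by \eqref{improved} and Corollary~\ref{cor:cut}(ii). Since $Z_n(x)=0$ for $|x|>n$, both norms in \eqref{hyp} are then continuous near $(z,m)$. By \eqref{improved}, the inequalities \eqref{hyp} are strict at $(z,m)$, so they persist in a neighbourhood.

Therefore $\mathcal H=\Rc$, and \eqref{hypexp} gives
\begin{equation}\label{nearchi}
 G_z(x)\le K\br x^{-(d-2)}e^{-\varepsilon\chi(z)^{-1/2}\|x\|}\qquad(z_1\le z<z_c).
\end{equation}
By monotone convergence, $\mathrm H_K(z_c,0)$ also holds. In particular \eqref{diag} holds at $(z_c,0)$.

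It remains to estimate $\chi$. If $\chi(z_c)$ were finite, then $Z_nz_c^n$ would decay exponentially by Corollary~\ref{cor:cut}(ii), contrary to the definition of $z_c$. So $\chi(z_c)=\infty$, and \eqref{FG} gives $\sum_nJ_nz_c^n=1$. By dominated convergence,
\begin{equation}\label{Adef}
 \frac1{(1-z/z_c)\chi(z)}=\sum_nJ_nz_c^n\,\frac{1-(z/z_c)^n}{1-z/z_c}\ \longrightarrow\ \sum_nnJ_nz_c^n\qquad(z\uparrow z_c).
\end{equation}
For $V=0$ this limit is $1/A_*$, by Theorem~\ref{thm:pure}(c). By \eqref{closeJ} it is positive for small $\gamma$, and we denote it by $1/A$. Thus $\chi(z)\le C(z_c-z)^{-1}$ for $z<z_c$, and \eqref{nearchi} gives \eqref{near} for $z\in[z_1,z_c]$. For $z<z_1$ we use $G_z\le G_{z_1}$ and decrease $c_1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}\label{sec:key}

The last inequality in \eqref{improved} follows from \eqref{closeG}. For the other two we adapt \cite[Section~5]{Slad23}, which in turn builds on \cite{HHS03,Slad22}.

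Write $F=F_z$ and $\chi=\chi(z)$. In this subsection, $c$ and $C$ depend only on $d$. The bootstrap constant $K$ affects only how small $\gamma$ must be, and this is what closes the argument. Indeed, by \eqref{closeF}, for small $\gamma$ and all $m'\in[0,m]$,
\begin{equation}\label{Fmom}
 \sum_x\br x^{d-2}|F^{(m')}(x)|\le2C_*,\qquad
 \sigma_z:=-\sum_x|x|^2F(x)\in[\tfrac12\sigma_*,2\sigma_*].
\end{equation}

\smallskip\noindent\emph{Massive infrared bound.}
We have $\hat F(0)=1/\chi$, and $\cosh t-1\le\frac12t^2\cosh t$. So by symmetry and \eqref{Fmom}, if $\varepsilon^2\le1/(2C_*)$ then
\begin{equation}\label{F0}
 \hat F^{(m')}(0)=\frac1\chi+\sum_xF(x)(\cosh m'x_1-1)\ge\frac1\chi-C_*m^2\ge\frac1{2\chi}\qquad(0\le m'\le m).
\end{equation}
For $m'<m$, the function $G_z^{(m')}$ is summable by \eqref{hypexp}. Then \eqref{FG} and \eqref{F0} give $\chi^{(m')}(z)\le2\chi$. By monotone convergence $\chi^{(m)}(z)\le2\chi$, which is the first claim in \eqref{improved}. (For $m=0$ there is nothing to prove.)

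Next, by \eqref{Fstar} and \eqref{closeF},
\[
 \operatorname{Re}\hat F^{(m)}(k)-\hat F^{(m)}(0)=-\sum_xF^{(m)}(x)(1-\cos k\cdot x)\ge(c_*-o(1))|k|^2 .
\]
Together with \eqref{F0} and $m^2\le1/\chi$, this gives
\begin{equation}\label{ir}
 |\hat F^{(m)}(k)|\ge c\,(|k|+m)^2\qquad(k\in\T^d).
\end{equation}

\smallskip\noindent\emph{Isolation of the random walk term.}
Define
\[
 Q(x)=(\chi^{-1}+\sigma_z)\delta(x)-\frac{\sigma_z}{2d}\1_{|x|=1},\qquad E=Q-F .
\]
These coefficients are chosen so that
\begin{equation}\label{Ezero}
 \sum_xE(x)=\sum_x|x|^2E(x)=0 .
\end{equation}
The convolution inverse of $Q$ is $S_z=(\chi^{-1}+\sigma_z)^{-1}C_\mu$. Here $C_\mu(x)=\sum_{\omega:0\to x}\mu^{|\omega|}$ is the lattice Green function, and $2d\mu=\sigma_z/(\chi^{-1}+\sigma_z)$.

By \cite[Proposition~2.1]{Slad23}, there are $a_0>0$ and $a_1\in(0,1)$, depending only on $d$, such that for all $\mu\in(0,\frac1{2d}]$,
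\[
 C_\mu(x)\le a_0\br x^{-(d-2)}e^{-a_1m_0\|x\|},\qquad\text{where }\cosh m_0=1+\frac{1-2d\mu}{2\mu}.
\]
For our choice of $\mu$ we have $\cosh m_0=1+d/(\sigma_z\chi)$, so $m_0\ge c\chi^{-1/2}$. We take $\varepsilon$ small enough, depending on $d$, that $m\le\frac12a_1m_0$. Then $S_z^{(m)}$ is summable and
\begin{equation}\label{Sbd}
 S_z^{(m)}(x)\le C\br x^{-(d-2)} .
\end{equation}
Also,
\[
 \operatorname{Re}\hat Q^{(m)}(k)\ge\frac1\chi-\frac{\sigma_z}d(\cosh m-1)+\frac{\sigma_z}d\sum_{j=1}^d(1-\cos k_j).
\]
After a further decrease of $\varepsilon$, it follows that $\hat Q^{(m)}$ also obeys \eqref{ir}. Both $\hat F^{(m)}$ and $\hat Q^{(m)}$ are nowhere zero, since they are inverse to transforms of summable functions. The remainder $f_z=G_z-S_z$ satisfies
\begin{equation}\label{fhat}
 \hat f_z^{(m)}=\frac{\hat E^{(m)}}{\hat Q^{(m)}\hat F^{(m)}} .
\end{equation}

\smallskip\noindent\emph{The remainder.}
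Consider $\hat F^{(m')}(k)$, $\hat Q^{(m')}(k)$ and $\hat E^{(m')}(k)$ as functions of $(m',k)\in[0,m]\times\T^d$. By \eqref{Fmom}, their partial derivatives of order at most $d-2$ are continuous and bounded by $C$. Their first derivatives vanish at $(0,0)$, by symmetry. For $E$, the value and the second derivatives also vanish there, by \eqref{Ezero} and symmetry.

Let $\rho=|k|+m$, which is bounded. Since $d-2\ge3$, Taylor's theorem gives, for $k$-derivatives of order $|\alpha|\le d-2$,
\[
 |\nabla^\alpha\hat F^{(m)}|+|\nabla^\alpha\hat Q^{(m)}|\le C\rho^{2-|\alpha|}\quad(|\alpha|\ge1),\qquad
 |\nabla^\alpha\hat E^{(m)}|\le C\rho^{3-|\alpha|}.
\]
By \eqref{ir} and the quotient rule, the derivatives of order $|\alpha|$ of $1/\hat F^{(m)}$ and $1/\hat Q^{(m)}$ are at most $C\rho^{-2-|\alpha|}$. The product rule in \eqref{fhat} now yields
\begin{equation}\label{fder}
 |\nabla^\alpha\hat f_z^{(m)}(k)|\le C\rho^{-1-|\alpha|}\le C|k|^{-(d-1)}\qquad(|\alpha|\le d-2).
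\end{equation}
The right-hand side is integrable on $\T^d$, so integration by parts gives $|f_z^{(m)}(x)|\le C\br x^{-(d-2)}$. With \eqref{Sbd}, this proves the second claim in \eqref{improved}, with $K_0$ depending only on $d$. \qed

\subsection{The critical two-point function}

\begin{proof}[Proof of \eqref{crit}]
We set $m=0$ in Section~\ref{sec:key} and let $z\uparrow z_c$. By \eqref{diag} at $z_c$, $F_z$ converges to $F_{z_c}$ in $\ell^1$ with weight $\br x^{d-2}$. Hence $\sigma_z$ converges to
\begin{equation}\label{sigma}
 \sigma=\sum_nz_c^n\sum_x|x|^2J_n(x)\ \ge\ \tfrac12\sigma_*,
\end{equation}
and $S_z(x)\to\sigma^{-1}C_{1/(2d)}(x)$.

For $|\alpha|=d-2$, the derivatives $\nabla^\alpha\hat f_z(k)$ converge for each $k\ne0$. By \eqref{fder} they also converge in $L^1(\T^d)$. So $x^\alpha[G_{z_c}(x)-\sigma^{-1}C_{1/(2d)}(x)]$ is the Fourier coefficient of an integrable function, and it tends to zero by the Riemann--Lebesgue lemma. Since $C_{1/(2d)}(x)$ is asymptotic to a positive multiple of $|x|^{-(d-2)}$ \cite[Theorem~4.3.1]{LL10}, this proves \eqref{crit}.
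\end{proof}

\section{Proof of Theorem~\ref{thm:BM}}\label{sec:BM}

In this section constants may depend on $V$. We set
\[
 u_n=Z_nz_c^n,\qquad j_n=J_nz_c^n,\qquad\bar j_n=z_c^n\sum_x\bar J_n(x).
\]
By \eqref{diag} and \eqref{Adef}, we have $\sum_nn\bar j_n<\infty$, $\sum_nj_n=1$ and $\sum_nnj_n=1/A$.

\subsection{The partition function}

For $|\zeta|\le1$, write
\[
 1-\sum_{n\ge1}j_n\zeta^n=(1-\zeta)W(\zeta),\qquad W(\zeta)=\sum_{i\ge0}\zeta^i\sum_{n>i}j_n .
\]
Then $W$ belongs to the Banach algebra $\mathcal A$ of power series with absolutely summable coefficients. By \eqref{FG},
\begin{equation}\label{renewal}
 \sum_{n\ge0}u_n\zeta^n=\frac1{(1-\zeta)W(\zeta)}\qquad(|\zeta|<1).
\end{equation}

Consider first $V=0$, and write $W_*$ for $W$. It has no zero in the open disk, by \eqref{renewal}, and $W_*(1)=1/A_*$. Suppose that $W_*(\zeta_0)=0$ with $|\zeta_0|=1$ and $\zeta_0\ne1$. The function $(1-\zeta)W_*(\zeta)$ is Lipschitz on the closed disk, so \eqref{renewal} has modulus at least $c/(1-t)$ at $\zeta=t\zeta_0$, for $t\in(0,1)$. But $u_n\to A_*$ implies that this modulus is $o(1/(1-t))$ as $t\uparrow1$. So $W_*$ has no zero in the closed disk, and by Wiener's lemma it is invertible in $\mathcal A$.

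By \eqref{closeJ}, $W\to W_*$ in $\mathcal A$ as $\gamma\to0$. The invertible elements form an open set, so $1/W\in\mathcal A$ when $\gamma$ is small. By \eqref{renewal}, the $u_n$ are the partial sums of the coefficients of $1/W$. Therefore
\begin{equation}\label{un}
 u_n\to1/W(1)=A,
\end{equation}
which is the first assertion in \eqref{fixed}.

\subsection{The endpoint}

Let $u_n(k)=z_c^n\sum_xZ_n(x)e^{ik\cdot x}$, so that $|u_n(k)|\le u_n\le C$. Let
\[
 g_n(k)=z_c^n\sum_xJ_n(x)(1-\cos k\cdot x),\qquad v_n=z_c^n\sum_x|x|^2J_n(x),
\]
with $g_0=v_0=0$. By \eqref{diag}, symmetry and dominated convergence, $2d\,g(k)/|k|^2\to v$ in $\ell^1$ as $k\to0$. Also $\sum_nv_n=\sigma$, by \eqref{sigma}. With $\star$ denoting convolution in $n$, the recursion for $Z_n(x)$ can be rewritten as
\begin{equation}\label{volterra}
 u(k)=u-u\star g(k)\star u(k).
\end{equation}
The terms of order $|k|^2$ give
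\[
 z_c^n\sum_x|x|^2Z_n(x)=(u\star v\star u)_n\sim A^2\sigma n .
\]
This proves the second assertion in \eqref{fixed}, with $D=A\sigma$.

Let $\lambda=D/(2d)$. The ratio $(u\star g(k))_l/|k|^2$ is bounded, and it tends to $\lambda$ as $l\to\infty$ and $k\to0$. For fixed $T$, \eqref{volterra} therefore gives
\[
 u_n(k)=u_n-\lambda|k|^2\sum_{i<n}u_i(k)+o(1)\qquad(k\to0),
\]
uniformly in $n\le T|k|^{-2}$. The sequence $A(1-\lambda|k|^2)^n$ solves the same equation with $A$ in place of $u_n$ and with no error term. Since $|k|^2\sum_{i\le T|k|^{-2}}|u_i-A|\to0$ by \eqref{un}, Gronwall's inequality shows that the two solutions differ by at most $|u_n-A|+o(1)$. Consequently, for $k\in\R^d$,
\begin{equation}\label{clt}
 u_n(k/\sqrt N)\to Ae^{-\lambda|k|^2\tau}\qquad\text{if }N\to\infty\text{ and }n/N\to\tau\in(0,\infty).
\end{equation}

\subsection{Finite-dimensional distributions}

We argue as in \cite[Section~6.6]{MS93}. Fix $k_1,\ldots,k_p\in\R^d$ and $0=\tau_0<\tau_1<\cdots<\tau_p$. Let $n_0=0$, and let $n_i$ be any integers with $n_i/N\to\tau_i$. Define
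\[
 \Phi_N(n_1,\ldots,n_p)=z_c^{n_p}\sum_{|\omega|=n_p}\Kc(\omega)
 \prod_{i=1}^pe^{\mathrm ik_i\cdot(\omega(n_i)-\omega(n_{i-1}))/\sqrt N},
\]
where the walks start at $0$. We prove by induction on $p$ that
\begin{equation}\label{fdd}
 \Phi_N(n_1,\ldots,n_p)\to A\prod_{i=1}^pe^{-\lambda|k_i|^2(\tau_i-\tau_{i-1})}.
\end{equation}

The case $p=1$ is \eqref{clt}. For $p\ge2$, we insert \eqref{KJK} with $l=n_{p-1}$. There are at most $\ell$ pairs $(a,b)$ with $b-a=\ell$. Since $u_n\le C$, the terms with $b-a>L$ contribute at most $C\sum_{\ell>L}\ell\bar j_\ell$, uniformly in $N$.

If $b-a=\ell\le L$, then the phase of the middle piece tends to $1$. The term is therefore
\[
 \Phi_N(n_1,\ldots,n_{p-2},a)\;j_\ell\;u_{n_p-b}(k_p/\sqrt N)+o(1),
\]
and for large $N$ there are exactly $\ell$ such terms. We let $N\to\infty$ and then $L\to\infty$. The induction hypothesis, \eqref{clt}, and $\sum_\ell\ell j_\ell=1/A$ give \eqref{fdd}.

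Taking $n_p=N$ and dividing by $u_N$, we obtain the finite-dimensional distributions claimed in Theorem~\ref{thm:BM}.

\subsection{Tightness}

The inequality \eqref{cut} applies to generating functions rather than to walks of fixed length. We therefore first average over the length, and then use a tightness criterion that needs only averaged moments.

Let $n'=\lceil n/2\rceil$, and let $\mathcal E$ be an event determined by $\omega[0,n']$. Write $Z_a[\,\cdot\,]$ for the sum over $a$-step walks from $0$ with weight $\Kc$. We insert \eqref{KJK} into $Z_n[\mathcal E]$ and average over $l\in[\frac34n,n)$. The terms with $a<n'$ have $b-a\ge n/4$, so after multiplication by $z_c^n$ they contribute at most $C\sum_{\ell\ge n/4}\ell\bar j_\ell=o(1)$. In the other terms $\mathcal E$ depends only on the first piece, and each pair $(a,b)$ occurs for at most $b-a$ values of $l$. With \eqref{un}, this gives
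\begin{equation}\label{avg}
 P_n(\mathcal E)\le\frac Cn\sum_{a=n'}^nz_c^aZ_a[\mathcal E]+o(1),
\end{equation}
uniformly in $\mathcal E$.

We apply \eqref{avg} to the event $\{Y_n>M\}$, where
\[
 Y_n=\frac1{n^2}\sum_{0\le s<t\le n'}\frac{|\omega(t)-\omega(s)|^8}{(t-s)^4}.
\]
To estimate $\sum_{a=n'}^nz_c^aZ_a[Y_n]$, we cut the walk at $s$ and $t$, and we restrict to $t-s\in[T,2T)$ with $T\le n$ a power of $2$. Let $z(T)=z_c(1-\frac1{2T})$. Then $z(T)\ge\frac1{8d}$, so \eqref{cut} holds at $z(T)$. Also $z_c^\ell\le4z(T)^\ell$ for $\ell\le2T$. We sum the three pieces in reverse order.
\begin{itemize}
\item The last piece has length at most $n$, so it contributes at most $4\theta\chi(z(n))\le Cn$.
\item By the near-critical bound \eqref{near}, the middle piece contributes at most
\[
 4\theta\,T^{-4}\sum_x|x|^8G_{z(T)}(x)\le CT^{-4}\sum_x\br x^{10-d}e^{-c|x|/\sqrt T}\le CT .
\]
\item The first piece contributes at most $\sum_{s\le n}u_s\le Cn$.
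\end{itemize}
Summation over $T$ gives $\sum_{a=n'}^nz_c^aZ_a[Y_n]\le Cn$. By \eqref{avg} and Markov's inequality,
\begin{equation}\label{Ytail}
 \limsup_{n\to\infty}P_n(Y_n>M)\le C/M .
\end{equation}

Let $X_n(t)=n^{-1/2}\omega(nt)$. Since the steps have unit length,
\[
 \int_0^{1/2}\!\!\int_0^{1/2}\frac{|X_n(t)-X_n(s)|^8}{|t-s|^4}\,ds\,dt\le C(1+Y_n).
\]
The Garsia--Rodemich--Rumsey inequality \cite{GRR70} then gives
\[
 |X_n(t)-X_n(s)|\le C(1+Y_n)^{1/8}|t-s|^{1/4}\qquad(s,t\in[0,\tfrac12]).
\]
With \eqref{Ytail}, this proves tightness on $[0,\frac12]$. The measure $P_n$ is invariant under reversal of the sequence of steps, so the same estimate holds on $[\frac12,1]$. This completes the proof of Theorem~\ref{thm:BM}. \qed

\begin{thebibliography}{99}

\bibitem{AG91} M.~Aizenman and G.~Grimmett. Strict monotonicity for critical points in percolation and ferromagnetic models. \emph{J. Stat. Phys.}, {\bf 63}:817--835, (1991).

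\bibitem{BSW17} R.~Bauerschmidt, G.~Slade, and B.C.~Wallace. Four-dimensional weakly self-avoiding walk with contact self-attraction. \emph{J. Stat. Phys.}, {\bf 167}:317--350, (2017).

\bibitem{BS85} D.C.~Brydges and T.~Spencer. Self-avoiding walk in 5 or more dimensions. \emph{Commun. Math. Phys.}, {\bf 97}:125--148, (1985).

\bibitem{GRR70} A.M.~Garsia, E.~Rodemich, and H.~Rumsey, Jr. A real variable lemma and the continuity of paths of some Gaussian processes. \emph{Indiana Univ. Math. J.}, {\bf 20}:565--578, (1970).

\bibitem{dG79} P.-G.~de Gennes. \emph{Scaling Concepts in Polymer Physics}. Cornell University Press, Ithaca, (1979).

\bibitem{HH19} A.~Hammond and T.~Helmuth. Self-attracting self-avoiding walk. \emph{Probab. Theory Related Fields}, {\bf 175}:677--719, (2019).

\bibitem{Hara08} T.~Hara. Decay of correlations in nearest-neighbor self-avoiding walk, percolation, lattice trees and animals. \emph{Ann. Probab.}, {\bf 36}:530--593, (2008).

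\bibitem{HHS03} T.~Hara, R.~van der Hofstad, and G.~Slade. Critical two-point functions and the lace expansion for spread-out high-dimensional percolation and related models. \emph{Ann. Probab.}, {\bf 31}:349--408, (2003).

\bibitem{HS92a} T.~Hara and G.~Slade. Self-avoiding walk in five or more dimensions. I. The critical behaviour. \emph{Commun. Math. Phys.}, {\bf 147}:101--136, (1992).

\bibitem{HS92b} T.~Hara and G.~Slade. The lace expansion for self-avoiding walk in five or more dimensions. \emph{Rev. Math. Phys.}, {\bf 4}:235--327, (1992).

\bibitem{HK01} R.~van der Hofstad and A.~Klenke. Self-attractive random polymers. \emph{Ann. Appl. Probab.}, {\bf 11}:1079--1115, (2001).

\bibitem{Holl09} F.~den Hollander. \emph{Random Polymers}. Lecture Notes in Mathematics Vol.~1974. Springer, Berlin, (2009).

\bibitem{LL10} G.F.~Lawler and V.~Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, Cambridge, (2010).

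\bibitem{Liu23} Y.~Liu. A general approach to massive upper bound for two-point function with application to self-avoiding walk torus plateau. arXiv:2310.17321.

\bibitem{MS93} N.~Madras and G.~Slade. \emph{The Self-Avoiding Walk}. Birkh\"auser, Boston, (1993).

\bibitem{Slad06} G.~Slade. \emph{The Lace Expansion and its Applications}. Lecture Notes in Mathematics Vol.~1879. Springer, Berlin, (2006).

\bibitem{Slad22} G.~Slade. A simple convergence proof for the lace expansion. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, {\bf 58}:26--33, (2022).

\bibitem{Slad23} G.~Slade. The near-critical two-point function and the torus plateau for weakly self-avoiding walk in high dimensions. \emph{Math. Phys. Anal. Geom.}, {\bf 26}:6, (2023).

\bibitem{Uelt02} D.~Ueltschi. A self-avoiding walk with attractive interactions. \emph{Probab. Theory Related Fields}, {\bf 124}:189--203, (2002).

\end{thebibliography}

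\end{document}
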